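# Completeness and Incompleteness for Stochastic and Quantum Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what is needed to prove two finite-memory dataflow programs observationally equivalent. For stochastic programs, the axioms of feedback and discarding become complete after adding two laws about a one-bit register: a latch that starts off stays off, and an unread coin can be tossed later. No induction, coinduction or simulation rule is needed. For quantum programs, no set of equations on boundedly many wires is complete, even for Clifford+T circuits and even together with all simulations by quantum channels. Completeness returns once proofs may use one non-physical gate, a coin with a negative weight.

**Keywords:** monoidal stream, feedback, signal flow graph, complete axiomatisation, stochastic process, quantum channel with memory.

## 1. Introduction

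**Dataflow programs.** The two programs in Figure 1 read a stream $r$ of requests. Each occurrence of `coin` is an independent stream of tosses, and `a fby b` is the first value of `a` followed by the stream `b`. The left program tosses in advance and stores the result until it is requested. The right one tosses on request. No observer can tell them apart.

```
b   = coin fby (if r then coin else b)
out = r and b                                out = r and coin
```
*Figure 1. Eager and lazy sampling.*

**Monoidal streams.** Di Lavore, de Felice and Román [DdFR25] give semantics to such programs over symmetric monoidal categories of processes. Their syntax is that of signal flow graphs, the string diagrams of feedback categories. They show that the feedback axioms are complete for *dinatural* equivalence, and they note that this falls short of the *observational* equivalence that defines their semantics.

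This leaves a basic question: which laws are missing? We study it for programs with finite memory, in the stochastic and the quantum case. The two cases have opposite answers.

### 1.1 Contributions

**Stochastic completeness** (Theorem 4.9). Observational equivalence of finite stochastic signal flow graphs is generated by the feedback axioms, naturality of discarding, a latch equation and the equation of Figure 1. This yields a purely equational complete calculus for probabilistic Boolean circuits with registers (Corollary 4.10). The main step decomposes an arbitrary hidden variable that predicts the future into coins that can be sampled lazily.

**Quantum incompleteness** (Theorem 5.7). Fix $w$. Assume the feedback axioms, all identities between feedback-free channels, all simulations between machines, and all valid equations with at most $w$ external qubits. Some valid Clifford+T equation with $w+4$ external qubits is still not derivable. The obstruction is arithmetic: it compares the integer lattices spanned by Kraus operators.

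**Quantum completeness with signed weights** (Theorem 6.2). If intermediate diagrams may contain a coin with weights $(2,-1)$, then the feedback axioms, discarding and the latch equation prove every valid equation between quantum signal flow graphs.

The completeness theorems take the identities of the feedback-free theory as given; these are identities between finite matrices. Corollary 4.10 replaces them by a known list of axioms. The incompleteness theorem does not exclude further schemes of unbounded width, or further rules with premises.

### 1.2 Related work

**Feedback.** Feedback categories and their normal forms are due to Katis, Sabadini and Walters [KSW02]. We use registers with initial states, as do Sprunger and Katsumata [SK19]. Bonchi, Di Lavore and Román [BDR24] capture connectedness by machine homomorphisms with a uniformity rule. Theorem 5.7 shows that uniformity cannot capture trace equivalence for quantum machines.

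**Linear and deterministic circuits.** Complete calculi exist for linear signal flow graphs [BSZ15] and for deterministic sequential circuits [GKS22]. Zhou [Zho09] proves that retiming, resynthesis and removal of unobservable registers suffice to transform equivalent circuits into each other. Section 3 adapts the product construction that is familiar from this setting.

**Probabilistic systems.** Piedeleu, Torres-Ruiz, Silva and Zanasi [PTSZ24] axiomatise probabilistic Boolean circuits without registers. Axiomatisations of probabilistic trace equivalence for process expressions rely on a unique fixpoint rule [SS11, RS24]. It is known that equivalent weighted automata are connected by a span of simulations [BLS06, SW18], and we reprove the case we need as Lemma 4.8. Our contribution is to derive the simulations themselves from equations on one bit.

**History and prophecy.** These two kinds of auxiliary variable come from Abadi and Lamport [AL91]. Lazy sampling is a standard step in cryptographic proofs [BR06], and presampling is used in probabilistic program logics [GAH+24]. We know of no earlier result saying that lazy sampling is complete for finite-state trace equivalence.

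**Quantum memory.** Carette, de Visme and Perdrix [CdVP21] give a complete language for quantum streams that includes a coinduction principle. Comfort and de Felice develop a general semantics for stateful processes [CdF26a] and a calculus with delays for the stabilizer fragment [CdF26b]. Yauk, Liu and Cirac [YLC26] relate sequentially generated purifications of the same states by matrix product isometries, under invertibility or cyclicity hypotheses, and give a counterexample for periodic boundary conditions. Clément, Delorme and Perdrix [CDP24] show that unitary circuits need equations of unbounded width. Our lower bound has a different source, since it grants all feedback-free equations.

**Auxiliary generators.** Regular expressions have no finite equational axiomatisation [Red64], while a larger diagrammatic language does [PZ22]. Theorems 5.7 and 6.2 form a similar pair.

### 1.3 Synopsis

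Section 2 fixes the syntax, the semantics and the axioms. Section 3 derives deterministic simulations. Section 4 proves stochastic completeness. Section 5 proves quantum incompleteness and depends only on Section 2. Section 6 treats signed weights.

## 2. Signal Flow Graphs and Machines

This section collects background material and states the axioms.

### 2.1 Theories of processes

The base category $\mathbb C$ is one of the following symmetric monoidal categories.

- $\mathsf{FinStoch}$: non-empty finite sets and stochastic matrices $f(y\mid x)$.
- $\mathsf{FinStoch}^{\pm}$: non-empty finite sets and real matrices with $\sum_y f(y\mid x)=1$.
- $\mathsf{Chan}$: non-zero finite direct sums of matrix algebras, and completely positive trace-preserving maps.
- $\mathsf{Chan}^{\pm}$: the same objects, and Hermitian-preserving trace-preserving maps.

Each has a unique discarding map $\varepsilon_X\colon X\to I$, and each contains $\mathsf{FinStoch}$. We compose from left to right with a semicolon and suppress coherence maps. We write $2=\{0,1\}$, and $[\phi]$ for the truth value of $\phi$. The distribution $\mathsf{coin}_q$ on $2$ gives $1$ the probability $q$.

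### 2.2 Feedback

**Definition 2.1.** *Signal flow graphs* are the terms built from morphisms of $\mathbb C$ by sequential composition, tensor and feedback. Feedback takes a graph $u\colon S\otimes X\to S\otimes Y$ and a morphism $\pi\colon I\to S$ of $\mathbb C$, and gives $\mathrm{fbk}^\pi_S(u)\colon X\to Y$.

The *structural equations* say that graphs form a symmetric monoidal category, that the inclusion of $\mathbb C$ is a symmetric monoidal functor, and that the following axioms hold.

- *Tightening:* $a;\mathrm{fbk}^\pi_S(u);b=\mathrm{fbk}^\pi_S((\mathrm{id}\otimes a);u;(\mathrm{id}\otimes b))$.
- *Vanishing:* $\mathrm{fbk}^{\mathrm{id}}_I(u)=u$.
- *Joining:* $\mathrm{fbk}^\sigma_T(\mathrm{fbk}^\pi_S(u))=\mathrm{fbk}^{\pi\otimes\sigma}_{S\otimes T}(u)$.
- *Strength:* $\mathrm{fbk}^\pi_S(u)\otimes v=\mathrm{fbk}^\pi_S(u\otimes v)$.
- *Sliding:* $\mathrm{fbk}^\pi_S((h\otimes\mathrm{id});u)=\mathrm{fbk}^{\pi;h}_T(u;(h\otimes\mathrm{id}))$, for $h\colon S\to T$ in $\mathbb C$.

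An equation is *derivable* from a set of equations if it lies in the least congruence containing that set and the structural equations.

In the language of [DdFR25], $\mathrm{fbk}^\pi_S$ is a delayed feedback loop whose first value is supplied by "$\pi$ followed by".

### 2.3 Machines

**Definition 2.2.** A *machine* $m=(S,\pi,f)\colon X\to Y$ consists of a memory $S$, an initial state $\pi\colon I\to S$ and a transition $f\colon S\otimes X\to S\otimes Y$ in $\mathbb C$. We identify it with the graph $\mathrm{fbk}^\pi_S(f)$.

Every graph has an associated machine. Its memory is the tensor of all the registers, and its transition is the graph with the loops cut open. The graph is structurally equal to this machine: tightening and strength move each loop to the outside, and joining merges the loops [KSW02]. We therefore work with machines throughout. Sliding shows that an invertible change of memory gives a structurally equal machine.

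**Definition 2.3.** The *unrolling* $m_n\colon X^{\otimes n}\to Y^{\otimes n}$ prepares $\pi$, applies $f$ to the memory and each input in turn, and finally discards the memory. Machines are *observationally equivalent*, $m\approx m'$, if $m_n=m'_n$ for all $n\ge1$. We then call the equation $m=m'$ *valid*.

For stochastic machines this is equality of monoidal streams, by the identification of those with controlled stochastic processes [DdFR25, Section 9]. For quantum machines it is equality of the finite approximations of [CdVP21].

**Definition 2.4.** A *simulation* $(S,\pi,f)\to(T,\sigma,g)$ is a morphism $h\colon S\to T$ of $\mathbb C$ such that $\pi;h=\sigma$ and $f;(h\otimes\mathrm{id})=(h\otimes\mathrm{id});g$.

**Lemma 2.5.** *Machines related by a simulation are equivalent. The two sides of a structural equation have machines related by a simulation. The relation $\approx$ is a congruence.*

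*Proof.* For the first claim, write the final discard as $h;\varepsilon_T$ and move $h$ back to the initial state. For sliding, the simulation is $h$ tensored with the identity on the memory of $u$. For the other structural equations it permutes the registers.

Unrolling preserves composition and tensor. The unrolling of $\mathrm{fbk}^\pi_S(u)$ is obtained from $u_n$ by contracting indices: insert $\pi$ in the first $S$-input, connect each $S$-output to the next $S$-input, and discard the last $S$-output. So it depends only on $u_n$, $S$ and $\pi$. ∎

### 2.4 Three axioms

Define two machines $2\to2$, each with memory $2$.

- $\mathsf{latch}$ starts in state $0$. In state $c$, on input $x$, it outputs $c\wedge x$ and stores $c\wedge x$.
- $\mathsf{eager}_q$ starts in state $\mathsf{coin}_q$. On input $0$, it outputs $0$ and keeps its state. On input $1$, it outputs its state and stores a fresh sample of $\mathsf{coin}_q$.

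The axioms are the following, for all graphs $u\colon X\to I$ and all $0<q<1$.

$$
\textbf{(D)}\quad u=\varepsilon_X
\qquad\qquad
\textbf{(Z)}\quad \mathsf{latch}=\varepsilon_2;0
\qquad\qquad
\textbf{(L)}\quad \mathsf{eager}_q=(\mathrm{id}_2\otimes\mathsf{coin}_q);\wedge
$$

Axiom (D) says that the unit stays terminal, as it is in any Markov category. Axiom (L) is Figure 1. All three are valid because they are instances of simulation. For (D), the simulation discards the memory. For (Z) and (L), the simulations are $0$ and $\mathsf{coin}_q$, from the right-hand side to the left-hand side.

We apply the axioms inside *contexts* $\mathrm{fbk}^\pi_S(a;(\mathrm{id}\otimes\square);b)$, with $a$ and $b$ in $\mathbb C$. At each tick, a context runs $a$, calls the box $\square$ once, and runs $b$.

## 3. Deterministic Simulations

In this section $\mathbb C$ is $\mathsf{FinStoch}$ or $\mathsf{FinStoch}^{\pm}$, and $\equiv$ is derivability from (D) and (Z). We show that simulations given by functions are derivable.

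**Lemma 3.1 (Restriction).** *Let $m=(S,\pi,f)$, and let $S_0\subseteq S$ contain the support of $\pi$. Suppose $f(s',y\mid s,x)=0$ whenever $s\in S_0$ and $s'\notin S_0$. Then $m\equiv m|_{S_0}$.*

*Proof.* Choose a retraction $r\colon S\to S_0$ and put $\chi(s)=[s\notin S_0]$. Define functions

$$
\mathrm{enc}(s)=(\chi(s),s),\qquad
\mathrm{upd}(c,s)=(c\wedge\chi(s),s),\qquad
\mathrm{dec}(1,s)=s,\qquad \mathrm{dec}(0,s)=r(s).
$$

Then $\mathrm{enc};\mathrm{dec}=\mathrm{id}$. Consider the context with register $(S,\pi)$ that sends $\chi(s)$ to the box, receives $c$, and runs $f$ on $(\mathrm{dec}(c,s),x)$.

With the constant $0$ in the box, we obtain $(S,\pi,(r\otimes\mathrm{id});f)$. Sliding $r$ turns this into $m|_{S_0}$.

With $\mathsf{latch}$ in the box, we obtain $(2\times S,\ 0\otimes\pi,\ (\mathrm{upd}\otimes\mathrm{id});k)$. Here $k$ keeps $c$ and runs $f$ on $(\mathrm{dec}(c,s),x)$. Slide $\mathrm{upd}$. The initial state remains $0\otimes\pi=\pi;\mathrm{enc}$, and the transition becomes

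$$
k;(\mathrm{upd}\otimes\mathrm{id})=(\mathrm{dec}\otimes\mathrm{id});f;(\mathrm{enc}\otimes\mathrm{id}).
$$

This equality is immediate when $c=1$. When $c=0$, the next state $s'$ lies in $S_0$, so the new bit is $0=\chi(s')$ on both sides. Sliding $\mathrm{enc}$ now gives $m$. Axiom (Z) equates the two results. ∎

**Proposition 3.2.** *If a function $\varphi\colon S\to T$ is a simulation from $m=(S,\pi,f)$ to $m'=(T,\sigma,g)$, then $m\equiv m'$.*

*Proof.* We first make the initial states deterministic. Adjoin to $S$ a new initial state $*$, and let $h\colon S\sqcup\{*\}\to S$ be the identity on $S$ and $\pi$ on $*$. Let the new transition apply $h$, then $f$, then the inclusion of $S$. Sliding $h$ gives back $m$. Do the same for $m'$, and put $\varphi(*)=*$.

Suppose for now that

$$
g(\varphi(s'),y\mid\varphi(s),x)=0\quad\text{implies}\quad f(s',y\mid s,x)=0. \tag{1}
$$

This is automatic in $\mathsf{FinStoch}$. Define

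$$
\kappa(s'\mid s,x,t',y)=\frac{[\varphi(s')=t']\,f(s',y\mid s,x)}{g(t',y\mid\varphi(s),x)},
$$

choosing any distribution when the denominator vanishes. This sums to one over $s'$, because $\varphi$ is a simulation. Consider the machine on $T\times S$ with initial state $(*,*)$ and transition

$$
g(t',y\mid t,x)\,\kappa(s'\mid s,x,t',y).
$$

The graph of $\varphi$ is closed under this transition, and by (1) the restriction to it is isomorphic to $m$. By Lemma 3.1, the machine is $\equiv m$. It can also be described as $m'$ passing a copy of $(x,t',y)$ to the box $(S,*,\kappa)$, which has no output. By (D), it is $\equiv m'$.

It remains to arrange (1) in $\mathsf{FinStoch}^{\pm}$. By Lemma 3.1 we may restrict $m'$ to the image of $\varphi$. Choose $R\subseteq S$ with exactly one element in each fibre of $\varphi$. Choose $\lambda\ne0$ such that $-\lambda$ is not an entry of $g$. Add an output bit $z$ by setting

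$$
\begin{aligned}
\tilde f(s',y,z\mid s,x)&=[z=0]\,f(s',y\mid s,x)+(-1)^z\lambda\,[s'\in R],\\
\tilde g(t',y,z\mid t,x)&=[z=0]\,g(t',y\mid t,x)+(-1)^z\lambda .
\end{aligned}
$$

The function $\varphi$ is still a simulation, and $\tilde g$ has no zero entries. So the new machines are derivably equal. Discarding $z$ gives $m\equiv m'$. ∎

## 4. Stochastic Feedback

In this section $\mathbb C=\mathsf{FinStoch}$, and $\equiv$ is derivability from (D), (Z) and (L). Equivalent machines can make the same random choice at times arbitrarily far apart. We describe this difference by a *prophecy*, and then remove prophecies in three steps.

### 4.1 Prophecies

We present a machine by a finite set of *edges*. An edge $e\colon s\to s'$ has an input, an output and a weight $w(e)>0$. For each $s$ and $x$, the set $E(s,x)$ of edges leaving $s$ with input $x$ has total weight one. The transition matrix adds the weights of parallel edges with the same labels.

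**Definition 4.1.** A *prophecy* $P$ on $m$ assigns

- to each state $s$, a finite set $P_s$ with a distribution $\mu_s$ of full support;
- to each edge $e\colon s\to s'$, a function $F_e\colon P_{s'}\to P_s$,

such that, for all $s$ and $x$,

$$
\sum_{e\colon s\to s'\text{ in }E(s,x)} w(e)\,(F_e)_*\mu_{s'}=\mu_s. \tag{2}
$$

The *total machine* $m\ltimes P$ has states $(s,t)$ with $t\in P_s$, and initial distribution $\pi(s)\mu_s(t)$. For each $e\colon s\to s'$ and $t'\in P_{s'}$, it has an edge

$$
(s,F_e(t'))\to(s',t')\qquad\text{of weight}\qquad \frac{w(e)\,\mu_{s'}(t')}{\mu_s(F_e(t'))},
$$

with the labels of $e$. Equation (2) says exactly that these weights are normalised.

The functions $F_e$ run backwards in time: the present hidden value is determined by the next edge and the next hidden value. Splitting an edge into parallel copies, with the same function and the same total weight, changes neither $m$ nor $m\ltimes P$.

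A *quotient* of $P$ consists of surjections $k_s\colon P_s\to Q_s$ and functions $G_e\colon Q_{s'}\to Q_s$ such that $k_s\circ F_e=G_e\circ k_{s'}$.

**Lemma 4.2 (Towers).** *A quotient $Q$, with the distributions $\nu_s=(k_s)_*\mu_s$, is a prophecy on $m$. The fibres $k_s^{-1}(c)$, with the conditional distributions and the restrictions of the $F_e$, form a prophecy $P/Q$ on $m\ltimes Q$. Moreover,*

$$
(m\ltimes Q)\ltimes(P/Q)\cong m\ltimes P.
$$

*Proof.* Pushing (2) along $k_s$ gives (2) for $Q$. For $t=F_e(t')$, $c=k_s(t)$ and $c'=k_{s'}(t')$, we have

$$
\frac{w(e)\,\nu_{s'}(c')}{\nu_s(c)}\cdot\frac{\mu_{s'}(t')/\nu_{s'}(c')}{\mu_s(t)/\nu_s(c)}=\frac{w(e)\,\mu_{s'}(t')}{\mu_s(t)}.
$$

So the two total machines have the same edges and weights. In particular the weights on the left are normalised, which is (2) for $P/Q$. The initial distributions also agree. ∎

### 4.2 Predicting one bit

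**Definition 4.3.** A prophecy is *binary* if each $P_s$ is either a singleton or $\{0,1\}$, and each $F_e$ is either constant or the identity of $\{0,1\}$. A state with $P_s=\{0,1\}$ is *active*, and its *bias* is $\mu_s(1)$.

**Lemma 4.4.** *If $P$ is binary and all active states have the same bias $q$, then $m\equiv m\ltimes P$.*

*Proof.* For an active state $s$ and an input $x$, partition $E(s,x)$ into the identity edges $E_{\mathrm{id}}$ and the edges $E_0$ and $E_1$ with constant value $0$ and $1$. Let $W_{\mathrm{id}},W_0,W_1$ be their total weights. Equation (2) gives

$$
W_o=(1-W_{\mathrm{id}})\,\mathsf{coin}_q(o)\qquad(o=0,1). \tag{3}
$$

Define a context with register $(S,\pi)$ that selects an edge of $E(s,x)$ and follows it.

- If $s$ is inactive, it sends $1$ to the box, ignores the answer, and selects $e$ with probability $w(e)$.
- If $s$ is active, then with probability $W_{\mathrm{id}}$ it sends $0$ and selects an edge of $E_{\mathrm{id}}$. Otherwise it sends $1$, receives $o$, and selects an edge of $E_o$. Selections are proportional to weight.

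Put the right-hand side of (L) in the box. By (3), each edge is selected with probability $w(e)$, so we obtain $m$.

Now put $\mathsf{eager}_q$ in the box. We obtain a machine on $S\times2$ with initial state $\pi\otimes\mathsf{coin}_q$. It moves from $(s,b)$ along $e$ to $(s',b')$ with probability

$$
\begin{cases}
w(e)\,\mathsf{coin}_q(b') & s\text{ inactive},\\
w(e)\,[b'=b] & s\text{ active},\ e\in E_{\mathrm{id}},\\
w(e)\,[o=b]\,\mathsf{coin}_q(b')/\mathsf{coin}_q(b) & s\text{ active},\ e\in E_o.
\end{cases}
$$

Forgetting the bit at inactive states is therefore a simulation into $m\ltimes P$. Apply (L) and Proposition 3.2. ∎

**Lemma 4.5.** *If $P$ is binary, then $m\equiv m\ltimes P$.*

*Proof.* We use induction on the number of distinct biases, for all machines at once. Lemma 4.4 covers the case of at most one bias. Otherwise, let $p<p^+$ be the two smallest biases and put $q=p/p^+$, so that $p<q<1$. Call the states of bias $p$ *critical*. We factor the hidden bit at these states as a coin of bias $q$ followed by a bit of bias $p^+$.

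*Classifying the edges.* Fix a critical state $s$ and an input $x$. For $e\colon s\to s'$ in $E(s,x)$, put $p_e=((F_e)_*\mu_{s'})(1)$. There are three possibilities.

- The edge is *staying*: $p_e=p$. Then $F_e$ is the identity and $s'$ is critical.
- The edge is *rising*: $p_e\ge p^+$.
- The edge is *falling*: $p_e=0$. Then $F_e$ is constantly $0$.

Let $W_r$ and $W_f$ be the total rising and falling weights. By (2),

$$
p^+W_r\le\sum_{e\text{ rising}}w(e)\,p_e=p\,(W_r+W_f).
$$

Hence $(1-q)(W_r+W_f)\le W_f$. After splitting edges, we can mark each falling edge *low* or *high* so that the low edges have total weight exactly $(1-q)(W_r+W_f)$.

*A refined prophecy.* At critical states, let $\hat P_s=\{00,10,11\}$, with probabilities $1-q$, $q-p$ and $p$. Write its elements as $cb$. At other states let $\hat P_s=P_s$. The coordinate $b$, taken to be the identity at non-critical states, gives measure-preserving surjections $\hat P_s\to P_s$. Define

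$$
\hat F_e(t)=\begin{cases}
F_e(b(t)) & \text{the source of }e\text{ is not critical},\\
t & e\text{ staying},\\
(1,F_e(b(t))) & e\text{ rising},\\
10 & e\text{ high},\\
00 & e\text{ low}.
\end{cases}
$$

At non-critical states, (2) is inherited from $P$. At a critical state, the left side of (2) gives $00$ the mass

$$
(1-q)(1-W_r-W_f)+(1-q)(W_r+W_f)=1-q,
$$

and gives $11$ the mass $\sum_e w(e)p_e=p$. The remaining mass lies on $10$. So $\hat P$ is a prophecy.

*The first quotient.* The coordinate $b$ exhibits $P$ as a quotient of $\hat P$. The only two-point fibres are $\{00,10\}$, over the states $(s,0)$ with $s$ critical. Label them by $c$. Staying edges act on them as the identity, and all other maps are constant. Thus $\hat P/P$ is binary with the single bias $(q-p)/(1-p)$. Lemmas 4.2 and 4.4 give

$$
m\ltimes P\equiv m\ltimes\hat P.
$$

*The second quotient.* Take the coordinate $c$ at critical states and the map to a singleton elsewhere. This is a quotient $Q$ in which staying edges act as the identity and all other edges act as constants. It is binary with the single bias $q$, so $m\equiv m\ltimes Q$.

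The two-point fibres of $\hat P/Q$ are the non-critical active $P_s$, and the sets $\{10,11\}$ over $(s,1)$ with $s$ critical. Label them by $b$. The latter have bias $p/q=p^+$. In these labels every map is a restriction of some $F_e$, so it is constant or the identity. Hence $\hat P/Q$ is binary with fewer distinct biases than $P$. By induction and Lemma 4.2,

$$
m\equiv m\ltimes Q\equiv m\ltimes\hat P\equiv m\ltimes P. \qquad∎
$$

For example, let $m$ output the position of a fair random walk on $\{0,\dots,N\}$, absorbed at both ends. The event "the walk ends at $N$" defines a binary prophecy with bias $s/N$ at each interior position $s$. Its total machine chooses the endpoint first and then runs the conditioned walk. Lemma 4.5 derives the equivalence of the two programs.

### 4.3 Arbitrary prophecies

A prophecy need not have a non-trivial binary quotient. It acquires one once the machine records a little of its history.

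**Proposition 4.6.** *For every prophecy $P$ on $m$, we have $m\equiv m\ltimes P$.*

*Proof.* We use induction on $n=\max_s|P_s|$. If $n=1$, the two machines are isomorphic. Let $n\ge2$.

Call $A\subseteq P_s$ *admissible* if it is non-empty and proper, or if $|P_s|=1$ and $A=\varnothing$. Fix an admissible $A_s$ for each $s$. Let $m^\circ$ have as states the pairs $(s,A)$ with $A$ admissible, and start at $(s,A_s)$ with probability $\pi(s)$. Each edge $e\colon s\to s'$ lifts to an edge $(s,A)\to(s',A')$ with the same labels and weight, where

$$
A'=\begin{cases}F_e^{-1}(A)&\text{if this set is non-empty and proper},\\ A_{s'}&\text{otherwise}.\end{cases}
$$

The data of $P$ define a prophecy $P^\circ$ on $m^\circ$. Forgetting $A$ gives simulations $m^\circ\to m$ and $m^\circ\ltimes P^\circ\to m\ltimes P$. Both are derivable by Proposition 3.2.

At the state $(s,A)$, map $P_s$ onto the image of the indicator function $1_A$. In the first case above, $1_A\circ F_e=1_{A'}$. In the second case, $1_A\circ F_e$ is constant. The indicators therefore define a binary quotient $Q$ of $P^\circ$. Every fibre of $P^\circ/Q$ has fewer than $n$ elements. By Lemma 4.5, induction and Lemma 4.2,

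$$
m\equiv m^\circ\equiv m^\circ\ltimes Q\equiv m^\circ\ltimes P^\circ\equiv m\ltimes P. \qquad∎
$$

### 4.4 Completeness

Every simulation factors through a prophecy. The joint machine in the next proof is a version, with inputs and outputs, of the Diaconis–Fill coupling of intertwined Markov chains [DF90].

**Proposition 4.7.** *If $h$ is a simulation from $m=(S,\pi,f)$ to $m'=(T,\sigma,g)$, then $m\equiv m'$.*

*Proof.* Let $\mu_s=h(-\mid s)$, and let $P_s\subseteq T$ be its support. For fixed $s,x,y$, the simulation equation gives two expressions for the same number:

$$
\gamma(t')=\sum_{s'}f(s',y\mid s,x)\,h(t'\mid s')=\sum_t h(t\mid s)\,g(t',y\mid t,x).
$$

When $\gamma(t')>0$, define a distribution on $P_s$ by

$$
\beta(t\mid t')=h(t\mid s)\,g(t',y\mid t,x)/\gamma(t').
$$

If $f(s',y\mid s,x)>0$, then $\gamma$ is positive on $P_{s'}$. For each function $F\colon P_{s'}\to P_s$, introduce an edge $s\to s'$ with input $x$, output $y$, function $F$ and weight

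$$
f(s',y\mid s,x)\prod_{t'\in P_{s'}}\beta(F(t')\mid t'),
$$

omitting edges of weight zero. These edges present $m$. The left side of (2), evaluated at $t$, is $\sum_{y,t'}\gamma(t')\beta(t\mid t')=h(t\mid s)$. So they define a prophecy $P$.

On input $x$, the total machine moves from $(s,t)$ to $(s',t')$ with output $y$ with probability

$$
g(t',y\mid t,x)\cdot\frac{f(s',y\mid s,x)\,h(t'\mid s')}{\gamma(t')}.
$$

If $\gamma(t')=0$, this probability is zero, and so is $g(t',y\mid t,x)$ because $t\in P_s$. In all cases the sum over $s'$ is $g(t',y\mid t,x)$. The initial distribution of $t$ is $\pi;h=\sigma$. Thus $(s,t)\mapsto t$ is a simulation $m\ltimes P\to m'$. Apply Propositions 4.6 and 3.2. ∎

**Lemma 4.8** (cf. [BLS06, SW18]). *If $m\approx m'$, there is a machine with simulations into both $m$ and $m'$. This holds in $\mathsf{FinStoch}$ and in $\mathsf{FinStoch}^{\pm}$.*

*Proof.* Let $f_{xy}$ be the matrix $(s,s')\mapsto f(s',y\mid s,x)$, acting on row vectors. Extend the notation by products to words $\omega\in(X\times Y)^*$, and do the same for $g$. Put

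$$
Z=\{(v_1,v_2)\in\mathbb R^S\times\mathbb R^T : v_1f_\omega\mathbf 1=v_2\,g_\omega\mathbf 1\text{ for all }\omega\}.
$$

This subspace contains $(\pi,\sigma)$ and is invariant under each pair $(f_{xy},g_{xy})$. By the empty word, the two components of a vector of $Z$ have the same sum, which we call its *mass*.

In the stochastic case, let $V$ be the set of vertices of the polytope of non-negative vectors of mass one in $Z$. Every non-negative vector of $Z$ is a non-negative combination of $V$. In the signed case, let $V$ be a basis of $Z$ made of vectors of mass one. In either case we can write

$$
(\pi,\sigma)=\sum_{v\in V}\rho(v)\,v,\qquad (v_1f_{xy},\,v_2\,g_{xy})=\sum_{v'\in V}k(v',y\mid v,x)\,v',
$$

with non-negative coefficients in the stochastic case. Taking masses shows that $\rho$ and $k$ are normalised. The maps $v\mapsto v_1$ and $v\mapsto v_2$ are simulations out of $(V,\rho,k)$. ∎

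**Theorem 4.9.** *Two signal flow graphs over $\mathsf{FinStoch}$ are observationally equivalent if and only if their equality is derivable from (D), (Z) and (L).*

*Proof.* Soundness is Lemma 2.5. For completeness, pass to machines, apply Lemma 4.8, and apply Proposition 4.7 to both simulations. ∎

Every construction above uses only field operations and comparisons. The theorem therefore also holds with probabilities in any subfield of $\mathbb R$, such as $\mathbb Q$.

The conditioning-free axioms of [PTSZ24] present the full subcategory of $\mathsf{FinStoch}$ on the powers of $2$. Their generators are copying, discarding, conjunction, negation and the coins.

**Corollary 4.10.** *Those axioms, the structural equations, (D), (Z) and (L) are complete for probabilistic Boolean circuits with registers.*

*Proof.* The derivation of Theorem 4.9 is a chain of machines. Each step is a sliding, or an application of an axiom inside a context. We must move the chain into powers of $2$.

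For each finite non-empty set $S$, choose functions $i_S\colon S\to2^{k}$ and $r_S\colon 2^k\to S$ with $i_S;r_S=\mathrm{id}$. Encode a machine $(S,\pi,f)$ as

$$
\bigl(2^k,\ \pi;i_S,\ (r_S\otimes\mathrm{id});f;(i_S\otimes\mathrm{id})\bigr).
$$

Sliding along $h\colon S\to T$ becomes sliding along $r_S;h;i_T$. Taking $h=\mathrm{id}$ shows that the choice of encoding does not matter. Encode the register and internal wires of each context in the same way. The boxes of (Z) and (L) are already Boolean, and the encoding of a box without output is again a box without output. So every step remains an instance of the same axiom. All remaining equalities are between feedback-free Boolean circuits, and these are derivable by [PTSZ24]. ∎

## 5. Quantum Feedback

In this section $\mathbb C=\mathsf{Chan}$. We build a congruence that contains all simulations and all narrow valid equations, and then exhibit a valid equation outside it.

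Each algebra $X$ acts block-diagonally on a Hilbert space with a fixed basis, whose dimension we write $\dim X$. We extend channels to the full matrix algebras by first deleting the off-diagonal blocks. Transitions absorb these projections, so unrollings, composites and simulations can all be computed with the extended maps.

We use one standard fact: two Kraus families of the same completely positive map have the same complex linear span. That span corresponds to the range of the Choi matrix [Cho75].

Fix an integer $w\ge0$. An equation between graphs $X\to Y$ is *narrow* if $\dim X\cdot\dim Y\le2^w$. Its memory and its coefficients are unrestricted.

### 5.1 Kraus lattices

A *presentation* of a machine $(S,\pi,f)$ consists of finitely many vectors $v_i$ with $\pi=\sum_i v_iv_i^\dagger$, and a finite Kraus family $(K_e)$ for $f$. The unrolling $m_n$ then has the Kraus operators

$$
(\langle j|\otimes1)\,K_{e_n}^{(n)}\cdots K_{e_1}^{(1)}\,(v_i\otimes1). \tag{4}
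$$

Here $j$ ranges over the basis of the memory, and $K^{(a)}$ acts on the memory and the $a$-th input.

**Definition 5.1.** Let $G$ be a finite set of complex numbers containing the entries of the presentation, and let $\mathbb Z[G]$ be the ring it generates. The *Kraus lattice* $\Lambda_n(m)$ is the $\mathbb Z[G]$-module spanned by the operators (4).

An element of $\mathbb Z[G]$ has *size at most* $B\ge1$ if it is the value at $G$ of an integer polynomial of degree at most $B$, whose coefficients have absolute values summing to at most $2^B$. Size bounds add under products. A sum of $r$ elements of size at most $B$ has size at most $B+\lceil\log_2r\rceil$. In particular, the entries of the operators (4) have size $O(n)$.

**Definition 5.2.** Write $m\sim m'$ if there are presentations, a finite set $G$, and non-zero elements $\delta_n\in\mathbb Z[G]$ of size $O(n2^{wn})$ such that, for all $n\ge1$,

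$$
\delta_n\Lambda_n(m)\subseteq\Lambda_n(m')\qquad\text{and}\qquad\delta_n\Lambda_n(m')\subseteq\Lambda_n(m).
$$

The implied constant may depend on the machines and on $G$, but not on $n$. The condition is preserved when $G$ is enlarged.

**Lemma 5.3.** *If there is a simulation $m\to m'$, then for any presentations there is a finite $G$ such that $\Lambda_n(m)=\Lambda_n(m')$ for all $n$. The relation $\sim$ is independent of the presentations and is a congruence.*

*Proof.* Let $(H_l)$ be a Kraus family of the simulation $h$, and use primes for the presentation of $m'$. The equations $h;\varepsilon=\varepsilon$, $\ f;(h\otimes\mathrm{id})=(h\otimes\mathrm{id});g$ and $\pi;h=\sigma$ give three pairs of families with equal complex spans:

$$
\bigl(\langle j|\bigr)\text{ and }\bigl(\langle j'|H_l\bigr),\qquad
\bigl((H_l\otimes1)K_e\bigr)\text{ and }\bigl(K'_{e'}(H_l\otimes1)\bigr),\qquad
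\bigl(H_lv_i\bigr)\text{ and }\bigl(v'_{i'}\bigr).
$$

Put in $G$ the entries of the $H_l$, and the finitely many coefficients that express each family in terms of its partner. The paired families now span the same $\mathbb Z[G]$-modules. In (4), use the first pair to introduce $H_l$ at the end. Use the second pair $n$ times to move it to the beginning, and the third pair to absorb it. No step changes the module spanned, so $\Lambda_n(m)=\Lambda_n(m')$.

Taking $h=\mathrm{id}$ gives independence of the presentations. For transitivity, take the union of the sets $G$ and multiply the $\delta_n$.

With the product presentations, the lattice of a composite is spanned by composites of elements of the two lattices, and likewise for tensors. So $\sim$ respects both operations.

For feedback, write $\pi=\sum_l u_lu_l^\dagger$ and add the entries of the $u_l$ to $G$. The Kraus operators of the $n$-th unrolling of $\mathrm{fbk}^\pi_S(m)$ arise from those of $m_n$ as follows: insert some $u_l$ in the first $S$-input, contract each $S$-output with the next $S$-input, and apply a basis covector to the last $S$-output. These operations are $\mathbb Z[G]$-linear and independent of $m$. They preserve the inclusions of Definition 5.2. ∎

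**Lemma 5.4.** *If $m=m'$ is a narrow valid equation, then $m\sim m'$.*

*Proof.* Choose presentations and let $G$ be their set of entries. Since $m_n=m'_n$, the two Kraus families (4) span the same complex space, of some dimension $r\le2^{wn}$.

Choose a basis of this space among the Kraus operators of $m_n$. Choose $r$ matrix positions at which this basis has a non-zero determinant $\delta$. By Cramer's rule, $\delta\,\Lambda_n(m')\subseteq\Lambda_n(m)$. The determinant is a signed sum of $r!$ products of $r$ entries, so its size is at most

$$
r\cdot O(n)+\lceil\log_2r!\rceil=O(n2^{wn}).
$$

Exchange the two machines and multiply the two determinants to obtain $\delta_n$. ∎

The next lemma says that an element of small size cannot have a large integer divisor, even when $G$ contains transcendental numbers.

**Lemma 5.5.** *For every finite $G$ there are a positive integer $\ell$ and a constant $C$ with the following property. Suppose $0\ne\delta\in\mathbb Z[G]$ has size at most $B$, and $\delta\in d\,\mathbb Z[G]$ for a positive integer $d$ coprime to $\ell$. Then $\log d\le CB$.*

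*Proof.* The field $\mathbb Q(G)$ is a finite extension of a rational function field $\mathbb Q(t)$, where $t$ is a possibly empty tuple of variables. The regular representation $\rho$ embeds it into a matrix ring over $\mathbb Q(t)$. Choose $0\ne g\in\mathbb Z[t]$ such that $g\rho(x)$ has entries in $\mathbb Z[t]$ for all $x\in G\cup\{1\}$. Let $\ell$ be the content of $g$, that is, the greatest common divisor of its coefficients.

Give a polynomial matrix the norm that sums the absolute values of all its coefficients. This norm is submultiplicative. Let $A$ be the largest norm of these matrices $g\rho(x)$. We may take $B$ to be an integer. Then $g^B\rho(\delta)$ is a non-zero matrix over $\mathbb Z[t]$ of norm at most $(2A)^B$. Let $R$ be one of its non-zero entries.

Since $\delta\in d\,\mathbb Z[G]$, we have $g^jR\in d\,\mathbb Z[t]$ for some $j$. By Gauss's lemma, $d$ divides $\ell^j$ times the content of $R$. So $d$ divides the content of $R$, which is at most $(2A)^B$. ∎

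### 5.2 Example: interfering with a counter

Put $k=w+1$ and $N=2^k$. Our two machines have two memory qubits, a *control* $c$ and a *carry* $r$. The input is a digit $x\in\{0,\dots,N-1\}$ on $k$ qubits, together with a *stop* qubit $z$. The output is two qubits $o,o'$. Both machines have the following transition.

1. Compute the new carry $(1-z)\,r\,[x=N-1]$ in a fresh qubit.
2. Add the old carry $r$ to $x$ modulo $N$.
3. If $z=1$, swap $c$ with a fresh qubit in state $|0\rangle$.
4. Measure the old carry and the fresh qubit of step 3 in the Hadamard basis. Output the results $o$ and $o'$.
5. Discard the digit and $z$.

Its Kraus operators are indexed by $z,x',o,o'$. The operator with these indices vanishes unless the stop qubit is $z$, and in that case it acts by

$$
|c,r\rangle|x\rangle\ \longmapsto\ \tfrac12\,[x'\equiv x+r \bmod N]\,(-1)^{or+o'zc}\,\bigl|(1-z)c,\ (1-z)\,r\,[x=N-1]\bigr\rangle\,|o,o'\rangle .
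$$

Let $\alpha=\cos(\pi/8)$ and $\beta=\sin(\pi/8)$. The machines differ only in their initial states:

$$
\mathsf{count}\ \text{ starts in }\ \alpha|00\rangle+\beta|11\rangle,\qquad\quad
\mathsf{count}'\ \text{ starts in }\ \beta|00\rangle+\alpha|11\rangle .
$$

Steps 1–3 are reversible classical circuits with clean ancillas. Up to a global phase, $\alpha|0\rangle+\beta|1\rangle=SHTH|0\rangle$. So both machines are exact Clifford+T circuits with ancillas and discarding.

**Lemma 5.6.** $\mathsf{count}\approx\mathsf{count}'$.

*Proof.* In $n$ ticks the stop qubits are measured and the outputs are classical. Fix the *record* of all values $z,o,o'$. It suffices to show that, for each record, the operator $\sum K^\dagger K$ on the input digits is symmetric in $\alpha$ and $\beta$. Read the digits as a number, least significant first.

Suppose the first stop occurs at tick $a\le n$. The branch starting in $|00\rangle$ leaves the digits unchanged. The branch starting in $|11\rangle$ adds one to the first $a$ digits, modulo $N^a$, with a sign that depends on the number and the record. After tick $a$ the memory is $|00\rangle$ in both branches. The non-zero Kraus operators for this record are therefore the rows of

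$$
2^{-n}(\alpha+\beta U)\otimes1, \tag{5}
$$

for a signed permutation matrix $U$. Their operator is $4^{-n}\bigl(1+\alpha\beta(U+U^\dagger)\bigr)\otimes1$, which is symmetric in $\alpha$ and $\beta$.

If no stop occurs, the control stays in memory and the branches do not interfere. Each branch acts as $2^{-n}$ times an isometry, and the operator is $4^{-n}(\alpha^2+\beta^2)$ times the identity. ∎

### 5.3 Incompleteness

**Theorem 5.7.** *For every $w$, there is a valid equation between Clifford+T signal flow graphs, with $w+2$ input qubits, two output qubits and two memory qubits, that is not derivable from all simulations in $\mathsf{Chan}$ together with all valid equations $X\to Y$ satisfying $\dim X\cdot\dim Y\le2^w$.*

*In particular, no finite set of valid equations is complete for quantum signal flow graphs, even together with all simulations.*

*Proof.* By Lemmas 2.5, 5.3 and 5.4, every derivable equation lies in $\sim$. By Lemma 5.6, it is enough to refute $\mathsf{count}\sim\mathsf{count}'$. Suppose this relation holds, with witnesses $G$ and $\delta_n$. We may use the presentations above and assume that $G$ contains $\alpha$, $\beta$ and $\tfrac12$.

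Since $8\alpha^2\beta^2=1$ and $\alpha^2-\beta^2=2\alpha\beta$, the numbers $\alpha$, $\beta$ and $\alpha^2-\beta^2$ are units of $\mathbb Z[G]$. Put $\lambda=\alpha/\beta=1+\sqrt2$ and

$$
b_j=\tfrac12\bigl(\lambda^{2^j}+\lambda^{-2^j}\bigr)\qquad(j\ge1).
$$

Then $b_1=3$ and $b_{j+1}=2b_j^2-1$. So the $b_j$ are integers. They are pairwise coprime, because every later term is $\pm1$ modulo $b_j$. Also $\lambda^{2^{j+1}}+1=2b_j\lambda^{2^j}$, so $\lambda^{2^{j+2}}\equiv1$ modulo $b_j$ in $\mathbb Z[G]$. For $n\ge3$, put $L=N^n=2^{kn}$ and $d_n=b_{kn-2}$. We obtain

$$
(-\lambda)^L\equiv1\pmod{d_n}. \tag{6}
$$

Restrict all matrices to the block in which only the last stop qubit is $1$ and all outputs are $0$. This restriction is $\mathbb Z[G]$-linear, and it sends the Kraus operators of all other records to zero. For this record, the matrix $U$ in (5) is the cyclic shift on $\mathbb Z/L$. The restricted lattices of $\mathsf{count}$ and $\mathsf{count}'$ are thus spanned, respectively, by the rows

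$$
\alpha\langle x|+\beta\langle x-1|\qquad\text{and}\qquad\beta\langle x|+\alpha\langle x-1|\qquad(x\in\mathbb Z/L).
$$

By (6), the assignment $\langle x|\mapsto(-\lambda)^{-x}$ defines a $\mathbb Z[G]$-linear map to $\mathbb Z[G]/(d_n)$. It kills every row of the first family, since $\alpha-\beta\lambda=0$. It sends the row with $x=0$ of the second family to the unit

$$
\beta-\alpha\lambda=(\beta^2-\alpha^2)/\beta .
$$

The inclusion $\delta_n\Lambda_n(\mathsf{count}')\subseteq\Lambda_n(\mathsf{count})$ therefore forces $\delta_n\in d_n\mathbb Z[G]$.

The $d_n$ are pairwise coprime, so all but finitely many are coprime to the integer $\ell$ of Lemma 5.5. For those $n$,

$$
2^{(w+1)n-2}\log\lambda-\log2\ \le\ \log d_n\ =\ O(n2^{wn}).
$$

This is false for large $n$. ∎

**Remark 5.8 (Post-selection).** Lemmas 5.3 and 5.4 use trace preservation only for simulations. If an unrolling is zero, take $\delta_n=1$. So Theorem 5.7 remains true when derivations may contain arbitrary completely positive maps, with sliding and simulation along channels, and with validity defined by equality of unrollings.

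## 6. Signed Feedback

Post-selection does not remove the obstruction, but negative weights do. They amount to a single extra gate, the *signed coin* $\nu\colon I\to2$ with $\nu(0)=2$ and $\nu(1)=-1$.

**Proposition 6.1.** *Every morphism of $\mathsf{Chan}^{\pm}$ is built from channels and copies of $\nu$ by composition and tensor.*

*Proof.* Let $f\colon X\to Y$, and let $\Delta\colon Y\to Y$ discard its input and prepare a fixed state of full rank. Using $\nu$ to choose between $\mathrm{id}$ and $\Delta$ gives the map $2\,\mathrm{id}-\Delta$. Put

$$
f_j=2^{-j}f+(1-2^{-j})\,(f;\Delta).
$$

The Choi matrix of $f;\Delta=\varepsilon_X;\pi$, where $\pi$ is the fixed state, is positive definite on each block. So $f_j$ is a channel for large $j$. Finally, $f_j;(2\,\mathrm{id}-\Delta)=f_{j-1}$ and $f_0=f$. ∎

**Theorem 6.2.** *Over $\mathsf{FinStoch}^{\pm}$ and over $\mathsf{Chan}^{\pm}$, two signal flow graphs are observationally equivalent if and only if their equality is derivable from (D) and (Z). In particular, every valid equation over $\mathsf{Chan}$ has such a derivation in $\mathsf{Chan}^{\pm}$.*

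*Proof.* Soundness is Lemma 2.5. For completeness, note that the Hermitian part of each algebra has a real basis of elements of trace one. So every object of $\mathsf{Chan}^{\pm}$ is isomorphic to a finite set, and $\mathsf{FinStoch}^{\pm}$ is a full subcategory. Transport the memory along such an isomorphism by sliding, and transport the input and output by composition. It is then enough to work in $\mathsf{FinStoch}^{\pm}$.

By Lemma 4.8, it suffices to derive an arbitrary simulation $h$. This is a linear map $\mathbb R^S\to\mathbb R^T$ that preserves the sum of the coordinates.

Choose a basis of the image of $h$ made of vectors of sum one, and extend it to such a basis of $\mathbb R^T$. Lift the basis of the image to $\mathbb R^S$; the lifts have sum one. Fix one lift $b$. Complete the lifts to a basis of $\mathbb R^S$ with the vectors $b+k$, where $k$ ranges over a basis of $\ker h$. These also have sum one.

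Both changes of basis are invertible morphisms of $\mathsf{FinStoch}^{\pm}$, so they are realised by sliding. In the new bases, $h$ sends basis vectors to basis vectors and is therefore a function. Proposition 3.2 applies. ∎

## 7. Conclusions

For finite stochastic dataflow, the whole gap between the feedback axioms and observational equivalence is closed by three familiar program transformations: removing unobserved state, removing a stuck latch, and postponing a coin toss. All three are instances of simulation, and together they generate every simulation.

For quantum dataflow, simulation itself is insufficient, and no equations of bounded width can complete it. Derivations of bounded width can only change Kraus lattices by factors of controlled size, and interference with a counter produces larger factors. With signed weights, every finite-dimensional memory is isomorphic to a classical one, and discarding and the latch equation are enough.

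### 7.1 Further work

**Schemes of unbounded width.** We do not know whether finitely many further schemes, with variables ranging over channels of arbitrary type, can be complete within $\mathsf{Chan}$. By Theorem 5.7, at least one of them would need instances that are not generated by simulations and equations of bounded width.

**Quantum simulation.** Observational equivalence of machines is a question of finite-dimensional linear algebra. Theorem 5.7 shows that connectedness by simulations in $\mathsf{Chan}$ is a strictly finer relation. We do not know whether it is decidable for Clifford+T machines.

**Restricted coins.** The proof of Theorem 4.9 divides probabilities. It does not decide whether the same axioms are complete when every intermediate circuit may use only fair coins.
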